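\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bL}{\mathbf L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\bM}{\mathbb M}
\DeclareMathOperator{\Kdim}{Kdim}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Krull dimension of quantized and classical enveloping algebras}
\author{Claude}
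\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Introduction}\end{center}

Let $\g$ be a complex semi-simple Lie algebra of rank $r$ with $N$ positive
roots, and suppose that $q\in\C^*$ is not a root of unity. We prove that the
Krull dimension of the quantized enveloping algebra is
$$\Kdim U_q(\g)=N+r,$$
the dimension of a Borel subalgebra. We deduce that the multi-parameter
Drinfeld double $D_{q,p}(\g)$ has Krull dimension $N+2r$ for every bicharacter
$p$. We also show that, for an arbitrary finite dimensional complex Lie algebra
$\mathfrak a$, the Krull dimension of $U(\mathfrak a)$ is the largest dimension
of a solvable subalgebra of $\mathfrak a$.

The problem of computing the Krull dimension of an enveloping algebra goes back
to Rentschler and Gabriel \cite{RG}, who introduced the invariant and settled the
solvable case. Smith \cite{Sm} treated $\mathfrak{sl}_2$. The semi-simple case
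remained open until 2002, when Levasseur \cite{Le} deduced it from work of
Bezrukavnikov, Braverman and Positselskii \cite{BBP}. Ardakov and Grojnowski
\cite{AG} later gave a proof by Beilinson--Bernstein localization. On the quantum
side, Jordan \cite{Jo} showed that $U_q(\mathfrak{sl}_2)$ has Krull dimension
$2$. We know of no earlier result for general $\g$. The bound supplied by growth
is $2N+r$. Both classical proofs remove the extra $N$ by means of Bernstein's
inequality for $\cD$-modules, and our main task is to find a quantum substitute
for it.

The substitute comes from the method by which Hodges, Levasseur and Toro
\cite{HLT}, following Joseph \cite{J}, described the primitive spectrum of
$\C_{q,p}[G]$. An ideal of a Hopf algebra is stable under the adjoint action. If
this action is locally finite on a large subalgebra, one can use it to move an
element of the ideal into the center \cite[Theorems 4.12--4.15]{HLT}. Our
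observation is that an element of degree $n$ can be moved by operators of degree
$O(n)$. The method then applies to elements which kill only a finite part of a
module, and it gives a lower bound for the growth of the module.

The first section fixes notation and proves the easy inequality
$\Kdim U_q(\g)\ge N+r$. In section 2 we carry out the argument just described.
Growth is bounded below in terms of the rank of an invariant form depending on
the central character. This rank may be small, but we show that it is large for
a fixed proportion of the translates of any central character.

In section 3 we assemble the translates of $U_q(\g)$ into one module $\cD$ over a
smash product $A^+\#U_q(\g)$, where $A^+$ is the quantized coordinate ring of the
basic affine space. This module has Gelfand--Kirillov dimension at most $2N+2r$,
while each proper inclusion of left ideals of $U_q(\g)$ produces a subquotient of
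dimension at least $N+r$. The main theorem follows in the last section. There we
also use the description of $D_{q,p}(\g)$ as a cocycle twist \cite{HLT} to pass
to the multi-parameter case.

The passage to the basic affine space is modelled on \cite{Le,AG}, although we
use neither sheaves nor a localization theorem. The counting in Proposition
\ref{bernstein} is that of Joseph's proof of Bernstein's inequality for Weyl
algebras \cite[Chapter 8]{KL}; see also \cite{Ba}. The result on $U(\mathfrak a)$
is independent of the rest of the paper. It is a short deduction from Levasseur's
theorem which we have not seen in the literature.

\section{Quantized Enveloping Algebras}

\subsection{Notation}\label{notation}
Write $\bP$, $\bP^+$, $\bQ$ for the weights, dominant weights and root lattice,
$\alpha_i$ and $\varpi_i$ for the simple roots and fundamental weights, and
$\rho=\sum\varpi_i$. The Weyl group $W$ has longest element $w_0$ and sign
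character $\varepsilon$. The invariant form satisfies
$(\varpi_i,\alpha_j)=\delta_{ij}d_i$, and $|\cdot|$ is its norm. Fix a logarithm
of $q$, so that $q^x$ is defined. The map $x\mapsto q^x$ is injective on $\Q$.

For a lattice $\bQ\subset\bL\subset\bP$, let $U_{q,\bL}(\g)$ be the Hopf algebra
of \cite[3.1]{HLT}. It has generators $e_i,f_i,k_\lambda$ ($\lambda\in\bL$), with
$k_\lambda$ group-like, $k_i=k_{\alpha_i}$, and
$$\Delta(e_i)=e_i\otimes1+k_i\otimes e_i,\qquad
\Delta(f_i)=f_i\otimes k_i^{-1}+1\otimes f_i.$$
Put $U=U_{q,\bP}(\g)$. Let $U^+$, $U^-$, $U^0$ be the subalgebras generated by
the $e_i$, the $f_i$ and the $k_\lambda$, and let $Z$ be the center. The adjoint
action is $\ad(u)x=\sum u_{(1)}xS(u_{(2)})$; its invariants are the central
elements.

Let $T=\Hom(\bP,\C^*)$, and let $q^\gamma\in T$ be the character
$\lambda\mapsto q^{(\lambda,\gamma)}$. The algebra $\C[T]$ consists of the Laurent
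polynomials in the coordinates $t(\varpi_i)$. Finite dimensional modules will be
of type 1, that is, $k_\lambda$ acts by $q^{(\lambda,\gamma)}$ on vectors of
weight $\gamma\in\bP$. We use the following standard facts; see
\cite{Ja,JL,VY}.

\begin{enumerate}
\item[(F1)] $U_{q,\bL}(\g)$ is a Noetherian domain of finite Gelfand--Kirillov
dimension with a triangular decomposition. There are root vectors
$e_{\beta_1},\dots,e_{\beta_N}$, including the $e_i$, whose ordered monomials (in
either order) form a basis of $U^+$. For $i<j$ the element
$e_{\beta_i}e_{\beta_j}$ is a nonzero multiple of $e_{\beta_j}e_{\beta_i}$ plus a
combination of monomials of weight $\beta_i+\beta_j$ in the $e_{\beta_l}$,
$i<l<j$. The same holds for $U^-$.
\item[(F2)] Finite dimensional modules are semi-simple. The simple ones,
$V(\nu)$ for $\nu\in\bP^+$, have the classical characters, and $U$ acts
faithfully on their direct sum.
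\item[(F3)] For finite dimensional $V,V'$ there is a $U$-isomorphism
$V\otimes V'\to V'\otimes V$ taking $a\otimes a'\in V_\gamma\otimes V'_{\gamma'}$
to a nonzero multiple of $a'\otimes a$ plus an element of
$\sum_{\beta>0}V'_{\gamma'+\beta}\otimes V_{\gamma-\beta}$.
\item[(F4)] The spaces $\ad(U)k_{-2\varpi_i}$ are finite dimensional.
\item[(F5)] There is an isomorphism $\xi:Z\to\C[T]^W$ such that $z$ acts on a
highest weight vector of weight $s\in T$ by $\xi(z)(s^2q^{2\rho})$.
\end{enumerate}
A module has {\em central character} $t\in T$ if each $z\in Z$ acts on it by
$\xi(z)(t)$. Thus $V(\nu)$ has central character $q^{2(\nu+\rho)}$.

Let $U_n$ be the span of the words of length at most $n$ in the
$e_i,f_i,k_{\pm\varpi_i}$. Throughout, $n\ge1$. The letters $C,C_1,C_2,\dots$ and
$c$ denote positive constants depending only on $\g$, which may change from one
statement to the next. We have $\Delta(U_n)\subset U_{Cn}\otimes U_{Cn}$ and
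$S^{\pm1}(U_n)\subset U_{Cn}$.

\subsection{Krull dimension}
The Krull dimension of a module is the deviation of its lattice of submodules.
Thus $\Kdim0=-1$, and $\Kdim X\le j$ if in every descending chain of submodules
almost all factors have Krull dimension less than $j$. For a ring we use the left
regular module. We need three properties, valid for Noetherian rings and modules
\cite[Chapter 6 and \S10.1]{MR}.
\begin{enumerate}
\item[(K1)] If $R\subset R'$ and $R'$ is a free right $R$-module, then
$\Kdim R\le\Kdim R'$. Equality holds if $R'$ has a finite basis of elements
normalizing $R$.
\item[(K2)] Ore localization does not increase Krull dimension, and a skew
Laurent extension increases it by at most $1$. If $R$ is $\mathbb N$-filtered,
then $\Kdim R\le\Kdim\gr R$.
\item[(K3)] If $f$ is an injective endomorphism of $X$ with $f(X)\ne X$, then
$\Kdim X\ge\Kdim X/f(X)+1$.
\end{enumerate}

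\begin{prop}\label{lower}
Let $E$ be a Noetherian algebra containing $U^{\pm}$ and a Laurent polynomial
algebra $E^0=\C[x_1^{\pm1},\dots,x_m^{\pm1}]$. Suppose that multiplication
$U^-\otimes E^0\otimes U^+\to E$ is bijective and that conjugation by each $x_l$
preserves the lines $\C e_i$. Then $\Kdim E\ge N+m$.
\end{prop}

\begin{proof}
Let $R_j$ be the subalgebra generated by $e_{\beta_1},\dots,e_{\beta_j}$, with
augmentation ideal $R_j^+$, and put $X_j=E/ER_j^+$. By (F1), $R_jR_{j-1}^+$ is a
two-sided ideal of $R_j$ with quotient $\C[e_{\beta_j}]$, and $E$ is a free right
$R_j$-module. Hence right multiplication by $e_{\beta_j}$ is an injective
endomorphism of $X_{j-1}$ with cokernel $X_j$. The module
$X_N\cong U^-\otimes E^0$ is free over $E^0$ on the right. So right
multiplications by $x_1-1,\dots,x_m-1$ form a regular sequence of endomorphisms
of $X_N$ with nonzero quotient. Now apply (K3) $N+m$ times.
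\end{proof}

\section{The Adjoint Action}

\subsection{Degree estimates}

\begin{lem}\label{linear}
If the weights of a finite dimensional module $X$ have norm at most $n$, then
$U$ and $U_{Cn}$ have the same image in $\End X$.
\end{lem}

\begin{proof}
A word of length greater than $Cn$ in the $e_i$, or in the $f_i$, kills $X$. Each
$k_{\varpi_i}$ has at most $Cn$ eigenvalues on $X$, and together these eigenvalues
separate the weights. By interpolation, the projection onto any weight space is
a polynomial of degree $O(n)$ in the $k_{\varpi_i}$. The lemma follows from
$U=U^-U^0U^+$.
\end{proof}

Put $F_1=\C+\sum_i\ad(U)k_{-2\varpi_i}$, let $F_n$ be the span of the products of
$n$ elements of $F_1$, and let $F=\bigcup F_n$. Each $F_n$ is a finite dimensional
ad-submodule of $U_{Cn}$, so its weights have norm $O(n)$. Let $\Omega$ be a set
of representatives for $\bP/2\bP$.

\begin{lem}\label{F}
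{\rm(i)} There is an integer $b$ such that
$U_n\subset\sum_{\omega\in\Omega}F_{Cn}k_{\omega+2bn\rho}$ for all $n$.

{\rm(ii)} If $\nu\in\bP^+$ and $|\nu|\le n$, then $F_{Cn}\to\End V(\nu)$ is
surjective.
\end{lem}

\begin{proof}
(i) Applying $\ad(e_i)$ and $\ad(f_i)$ to $k_{-2\varpi_i}$ shows that $F_1$
contains $e_ik_{-2\varpi_i}$ and $f_ik_ik_{-2\varpi_i}$. So a word of length at
most $n$ has the form $yk_\lambda$ with $y\in F_n$ and $|\lambda|=O(n)$. Choose
$\omega\in\Omega$ congruent to $\lambda$. If $b$ is large, then
$\omega+2bn\rho-\lambda\in2\bP^+$, and $k_{\lambda-\omega-2bn\rho}\in F_{Cn}$.

(ii) By interpolation, the projection onto the highest weight line is a
polynomial of degree $O(n)$ in the $k_{-2\varpi_i}$. In
$\End V(\nu)=V(\nu)\otimes V(\nu)^*$ this projection is the product of a highest
and a lowest weight vector, so it generates the whole module. The image of
$F_{Cn}$ is ad-stable, and the assertion follows.
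\end{proof}

\subsection{Projection onto the center}
Let $x\mapsto x^\natural$ be the ad-equivariant projection of $F$ onto its
invariants. Then $x^\natural\in Z$. By semi-simplicity and Lemma \ref{linear},
\begin{equation}\label{proj}
x^\natural\in\ad(U_{Cn})x\qquad\text{for all }x\in F_n.
\end{equation}
For $t\in T$ define a bilinear form on $F$ by
$$\beta_t(x,y)=\xi\big((xy)^\natural\big)(t),$$
and let $R_n(t)$ be the rank of its restriction to $F_n\times F_n$.

The functional $x\mapsto\tr(xk_{-2\rho}\mid V(\nu))$ is ad-invariant. Its value at
$1$ is
$$\dim_qV(\nu)=\Theta(q^{2(\nu+\rho)})/\Theta(q^{2\rho})\ne0,
\qquad\text{where }\Theta(t)=\sum_{w\in W}\varepsilon(w)\,t(w\rho).$$
Therefore
\begin{equation}\label{trace}
\beta_t(x,y)=\tr(xyk_{-2\rho}\mid V(\nu))/\dim_qV(\nu)
\qquad\text{for }t=q^{2(\nu+\rho)}.
\end{equation}

The next proposition is well known. Its proof is the model for the quantitative
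statement which follows it.

\begin{prop}\label{simple}
Every nonzero ideal of $U$ meets $Z$ nontrivially. Consequently $U\otimes_ZK$ is
simple for every field $K$ containing $Z$.
\end{prop}

\begin{proof}
The subalgebra $U'=\bigcup_nFk_{2n\rho}$ is a domain of finite Gelfand--Kirillov
dimension, hence an Ore domain. By Lemma \ref{F}(i), $U$ is a finitely generated
left $U'$-module. If $J$ is an ideal and $0\ne u\in J$, then $Uu\cong U$, so $U/Uu$
has rank $0$ over $U'$. Thus $J\cap U'\neq0$, and there exists
$0\ne x\in J\cap F$. This element acts nontrivially on some $V(\nu)$. By Lemma
\ref{F}(ii) and \eqref{trace}, $(xy)^\natural\ne0$ for some $y\in F$. Since $J$ is
ad-stable, $(xy)^\natural\in J\cap Z$.

It follows that $U\otimes_Z\Frac Z$ is simple with center $\Frac Z$. Such an
algebra remains simple under extension of scalars.
\end{proof}

\begin{prop}\label{bernstein}
If $M$ is a $U$-module with central character $t$ and $0\ne m\in M$, then
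$$\dim U_{Cn}m\ge R_n(t)^{1/2}.$$
\end{prop}

\begin{proof}
Let $x,y\in F_n$. By \eqref{proj} there is $u\in U_{Cn}$ with
$$\beta_t(x,y)\,m=(xy)^\natural m=\sum u_{(1)}\,x\,yS(u_{(2)})m.$$
The vectors $yS(u_{(2)})m$ lie in $U_{C_1n}m$ for a suitable $C_1$. So if $x$
kills $U_{C_1n}m$, then $\beta_t(x,F_n)=0$. Choose $C_2\ge C_1$ with
$F_nU_{C_1n}\subset U_{C_2n}$. The kernel of
$F_n\to\Hom(U_{C_1n}m,U_{C_2n}m)$ lies in the left radical of $\beta_t$ on $F_n$,
whence $R_n(t)\le(\dim U_{C_2n}m)^2$.
\end{proof}

\subsection{The rank of the form}
For the central character of the trivial module we have $R_n(t)=1$ for all $n$.
We now show that such degeneracy cannot affect all the translates of $t$.

\begin{lem}\label{grid}
Let $\Phi$ be a matrix of Laurent polynomials in $r$ variables, all exponents
having absolute value at most $d$, where $d\ge1$. Suppose that $\Phi$ has rank
$R>0$ at some point. If $S_1,\dots,S_r\subset\C^*$ are finite sets with at least
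$8d$ elements, then $\Phi$ has rank at least $2^{-r}R$ at no fewer than
$2^{-r}\prod|S_i|$ points of $\prod S_i$.
\end{lem}

\begin{proof}
Fix all the variables but one, and suppose that the rank is $R'>0$ somewhere on
the resulting line. A nonzero minor of size $R'$ has at most $2dR'$ zeros in
$\C^*$, counted with multiplicity. At a point where the rank is less than $R'/2$,
this minor vanishes to order greater than $R'/2$. So there are fewer than $4d$
such points. Start from the given point and let the coordinates vary in
$S_1,\dots,S_r$ one after another. At each step at least half of the choices
retain at least half of the rank.
\end{proof}

\begin{thm}\label{rank}
For every $t\in T$ and every $n$, there are at least $cn^r$ regular dominant
weights $\mu$ with $|\mu|\le Cn$ and $R_n(tq^{2\mu})\ge cn^{2N}$.
\end{thm}

\begin{proof}
By Lemma \ref{F}(ii) there is an integer $l\ge0$ with $l+1\ge c_1n$ such that $F_n$
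maps onto $\End V(l\rho)$. By \eqref{trace},
$$R_n(q^{2(l+1)\rho})=(\dim V(l\rho))^2=(l+1)^{2N}.$$
For $x,y\in F_n$ we have $(xy)^\natural\in U_{Cn}$. By (F5), $\beta_t(x,y)$ is
therefore a Laurent polynomial in $t$ with exponents bounded by $dn$, for a fixed
integer $d$. Consider the weights
$$\mu=2b'n\rho+\sum_ia_i\alpha_i,\qquad 0\le a_i<8dn.$$
They are regular and dominant if the constant $b'$ is a large enough integer. The
$i$th coordinate of $tq^{2\mu}$ is $q^{2d_ia_i}$ times a number independent of the
$a_j$. So these points form a product of $r$ sets with $8dn$ elements each, and
Lemma \ref{grid} applies to the matrix of $\beta$ on $F_n$.
\end{proof}

\section{Translation of Modules}

\subsection{The algebra $\cB$}
Choose a nonzero functional $\ell$ on each $V(\mu)$ which vanishes on all weight
spaces but the lowest. There is a unique $U$-map
$V(\mu)\otimes V(\mu')\to V(\mu+\mu')$, $a\otimes a'\mapsto aa'$, such that
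$\ell(aa')=\ell(a)\ell(a')$. These maps make
$$A^+=\bigoplus_{\mu\in\bP^+}V(\mu)$$
a $U$-module algebra generated by the $V(\varpi_i)$. Up to conventions it is the
algebra $A^+$ of \cite[4.1]{HLT}. Let $\cB=A^+\#U=\bigoplus_\mu V(\mu)\otimes U$ be
the smash product. For $a\in A^+$ and $u\in U$ we have
\begin{equation}\label{smash}
ua=\sum(u_{(1)}\cdot a)\,u_{(2)},\qquad
au=\sum u_{(2)}\,\big(S^{-1}(u_{(1)})\cdot a\big).
\end{equation}

The following lemma is an instance of the re-filtering technique of \cite{BGL}.

\begin{lem}\label{partitive}
The algebra $\cB$ is Noetherian. A nonzero finitely generated $\cB$-module $X$ has
integral Gelfand--Kirillov dimension. In any descending chain of submodules of
$X$, only finitely many factors have dimension $\GKdim X$.
\end{lem}

\begin{proof}
Take as generators the $k_{\pm\varpi_i}$, weight bases of the $V(\varpi_i)$, and
the root vectors $e_{\beta_j},f_{\beta_j}$. Let $h(\gamma)$ be the sum of the
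values of $\gamma$ on the positive coroots. For integers $1\ll b_0\ll b_1\ll b_2$
put
\begin{gather*}
\deg k_{\pm\varpi_i}=1,\qquad
\deg a=b_0-h(\gamma)^2\quad(a\in V(\varpi_i)_\gamma),\\
\deg e_{\beta_j}=\deg f_{\beta_j}=b_2h(\beta_j)+b_1^{\,j}.
\end{gather*}
We claim that any two generators commute up to a nonzero scalar, modulo words of
lower total degree.

This is clear if one of them is a $k_{\pm\varpi_i}$. Let $a,a'$ have weights
$\gamma,\gamma'$, ordered so that $h(\gamma')\ge h(\gamma)$. The module
$V(\varpi_i+\varpi_j)$ occurs once in $V(\varpi_i)\otimes V(\varpi_j)$. By (F3),
$aa'$ is therefore a nonzero multiple of $a'a$ plus products of generators of
weights $\gamma'+\beta$ and $\gamma-\beta$, with $\beta>0$. These products have
lower degree. For two $e$'s or two $f$'s the claim follows from (F1), because
$b_1$ is large. In the remaining cases, use the relations between the $e_i$ and
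$f_j$, or \eqref{smash}. The correction terms then involve root vectors of smaller
total height, so they have lower degree because $b_2$ is large.

Thus $\gr\cB$ is a quotient of a quantum affine space with generators of positive
degrees $m_1,\dots,m_s$. In particular it is Noetherian. The Hilbert series of a
finitely generated graded $\gr\cB$-module is an integral Laurent polynomial divided
by $\prod(1-z^{m_i})$. Hence, for a good filtration of $X$,
$$\dim X_n\sim e(X)\,\frac{n^{\delta}}{\delta!\,m_1\cdots m_s},$$
where $\delta=\GKdim X$ and $e(X)$ are integers and $e(X)>0$. The induced
filtrations on subquotients are good, and dimensions add. So a chain has at most
$e(X)$ factors of dimension $\delta$.
\end{proof}

\subsection{Central characters}
For a $U$-module $X$, let $Z\otimes Z$ act on $V(\mu)\otimes X$ by
$$(z\otimes z')(a\otimes x)=\Delta(z)(a\otimes z'x).$$
We regard $Z\otimes Z$ as the coordinate ring of $T/W\times T/W$. Let $Y_\gamma$ be
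the image of the map $t\mapsto(tq^{2\gamma},t)$. It is closed, irreducible, and
finite over the second factor, and $Y_{w\gamma}=Y_\gamma$. The next lemma is the
quantum form of a theorem of Kostant \cite{Ko}.

\begin{lem}\label{kostant}
If $h\in Z\otimes Z$ vanishes on $Y_\gamma$ for every weight $\gamma$ of $V(\mu)$,
then $h$ kills $V(\mu)\otimes X$ for every $U$-module $X$.
\end{lem}

\begin{proof}
The action of $h$ is given by an element of $\End V(\mu)\otimes U$. This element
kills each $V(\mu)\otimes V(\nu)$, which is a sum of modules $V(\nu+\gamma)$. So it
is zero by (F2).
\end{proof}

Since $\Q$ is divisible, there is a homomorphism $v:\C^*\to\Q$ with $v(q^x)=x$ for
$x\in\Q$. Composition with $v$ gives a $W$-equivariant homomorphism
$v:T\to\Q\otimes\bP$ with $v(q^\gamma)=\gamma$. Call $t$ {\em dominant} if $v(t)$ is
dominant. Every $W$-orbit in $T$ contains a dominant element. Let $W_t$ denote the
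stabilizer of $t$.

\begin{lem}\label{dominant}
Let $t$ be dominant, let $\mu\in\bP^+$ be regular, and let $\gamma$ be a weight of
$V(\mu)$.

{\rm(i)} $tq^{2\gamma}$ is $W$-conjugate to $tq^{2\mu}$ if and only if
$\gamma\in W_t\mu$.

{\rm(ii)} If $\gamma\notin W\mu$, then $(tq^{2\mu},t)\notin Y_\gamma$.
\end{lem}

\begin{proof}
(i) Put $x=v(t)$, and suppose that $tq^{2\gamma}=w'(tq^{2\mu})$. Then
$x+2\gamma=w'(x+2\mu)$. Now $(x,\gamma)\le(x,\mu)$ and $|\gamma|\le|\mu|$, so both
inequalities are equalities. Thus $\gamma=w\mu$ for some $w$, and $wx=x$ because
$\mu$ is regular. Hence $w(x+2\mu)=w'(x+2\mu)$. Since $x+2\mu$ is regular, $w=w'$,
and so $wt=t$. The converse is clear.

(ii) If the point lies on $Y_\gamma$, then $tq^{2w\gamma}$ is conjugate to
$tq^{2\mu}$ for some $w\in W$. Apply (i) to the weight $w\gamma$.
\end{proof}

Suppose that $M$ has a dominant central character $t$. Let
$\mathfrak m_\mu\subset Z$ be the maximal ideal corresponding to $tq^{2\mu}$, and put
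$$M_\mu=(V(\mu)\otimes M)\big/\Delta(\mathfrak m_\mu)(V(\mu)\otimes M).$$
This is a $U$-module with central character $tq^{2\mu}$. The proof of the next
result uses partial traces in the manner of \cite{Be}.

\begin{prop}\label{nonzero}
If $M\ne0$ and $\mu$ is regular and dominant, then $M_\mu\ne0$.
\end{prop}

\begin{proof}
For $z\in Z$ let $z'=(\tr_{V(\mu)}\otimes1)\big((k_{2\rho}\otimes1)\Delta(z)\big)$.
This partial quantum trace is central. Put $f=\xi(z)$ and
$n_\gamma=\dim V(\mu)_\gamma$. If $\nu$ is far from the walls, then
$V(\mu)\otimes V(\nu)=\bigoplus_\gamma V(\nu+\gamma)^{n_\gamma}$. Taking the quantum
trace of $z$ on this module gives
\begin{equation}\label{partial}
\xi(z')(s)\,\Theta(s)=\sum_\gamma n_\gamma\,(f\Theta)(sq^{2\gamma})
\end{equation}
for $s=q^{2(\nu+\rho)}$. These points are Zariski dense, so \eqref{partial} holds for
all $s\in T$.

Suppose that $M_\mu=0$. By Lemma \ref{kostant}, the annihilator $\mathfrak c$ of
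$V(\mu)\otimes M$ in $Z$ has finite codimension. So $V(\mu)\otimes M$ is a sum of
generalized eigenspaces, and $M_\mu=0$ means that
$\mathfrak c+\mathfrak m_\mu=Z$. As $v(tq^{2\mu})$ is regular, $T\to T/W$ is \'etale
at $tq^{2\mu}$ and $\Theta(tq^{2\mu})\neq0$. Let $\mathfrak n\subset\C[T]$ be the
maximal ideal of $t$. By the Chinese remainder theorem there is $z\in\mathfrak c$
such that
\begin{itemize}
\item $f$ vanishes to order greater than $N$ at each $tq^{2\gamma}$ which is not
conjugate to $tq^{2\mu}$;
\item $(f\Theta)(sq^{2\mu})\equiv\Theta(s)\pmod{\mathfrak n^{N+1}}$, as functions
of $s$.
\end{itemize}
The function $f\Theta$ is $W$-alternating. So Lemma \ref{dominant}(i) and
\eqref{partial} give, modulo $\mathfrak n^{N+1}$,
$$\xi(z')(s)\,\Theta(s)\equiv\sum_{w\in W_t}\varepsilon(w)(f\Theta)\big((w^{-1}s)q^{2\mu}\big)
\equiv\sum_{w\in W_t}\varepsilon(w)\Theta(w^{-1}s)=|W_t|\,\Theta(s).$$
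Up to a unit, $\Theta(s)=\prod_{\alpha>0}(s(\alpha)-1)$, so $\Theta$ vanishes at $t$
to order at most $N$. Hence $\xi(z')(t)=|W_t|\ne0$. But $z\in\mathfrak c$ implies
that $z'M=0$, a contradiction.
\end{proof}

\subsection{The module $\cD$}
For $\gamma\in\bP$ let $U^0(\gamma)$ be the space $U^0$, on which $e_i$ acts by zero
and $k_\lambda$ by multiplication by $q^{(\lambda,\gamma)}k_\lambda$. Form the
universal Verma module $\bM(\gamma)=U\otimes_{U^0U^+}U^0(\gamma)$. It is a
$(U,U^0)$-bimodule with generator $m_\gamma$. The tensor identity
$$V(\mu)\otimes\bM(\gamma)\cong U\otimes_{U^0U^+}\big(V(\mu)\otimes U^0(\gamma)\big)$$
shows that there is a unique bimodule map
$$\pi_\mu:V(\mu)\otimes\bM(\gamma)\to\bM(\gamma+w_0\mu),\qquad
a\otimes m_\gamma\mapsto\ell(a)\,m_{\gamma+w_0\mu}.$$
Its kernel has a finite filtration with factors $\bM(\gamma+\gamma')$, where
$\gamma'\ne w_0\mu$ runs over the weights of $V(\mu)$. Since $\ell$ is
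multiplicative, the maps $\pi_\mu$ make $\bigoplus_{\mu\in\bP^+}\bM(w_0\mu)$ a
$\cB$-module. Define
$$\cN=\{x\in\cB\mid x\,\bM(0)=0\},\qquad\cD=\cB/\cN.$$
Then $\cN=\bigoplus_\mu\cN_\mu$, with $\cN_\mu\subset V(\mu)\otimes U$, and $\cN$ is a
left ideal stable under right multiplication by $U$. So $\cD$ is a
$(\cB,U)$-bimodule.

\begin{prop}\label{upper}
As a left $\cB$-module, $\GKdim\cD\le2N+2r$.
\end{prop}

\begin{proof}
Let $|\mu|\le n$ and $X=V(\mu)\otimes F_n\subset\cB$. There are $O(n^r)$ such weights
$\mu$. By Lemma \ref{F}(i) and the right $U$-stability of $\cN$, it suffices to show
that $\dim X/(X\cap\cN)=O(n^{2N+r})$.

The space $X$ is a finite dimensional module for the adjoint action of $U$ on
$\cB$, with weights of norm $O(n)$. By Lemma \ref{linear},
$\ad(U)x=\ad(U_{Cn})x$ for $x\in X$. Hence there is a constant $C_1$ such that, if
$x\in X$ kills $U_{C_1n}m_0$, then all of $\ad(U)x$ kills $m_0$. In that case
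$$xum_0=\sum u_{(2)}\big(\ad(S^{-1}(u_{(1)}))x\big)m_0=0\qquad\text{for all }u\in U,$$
and $x\in\cN$, since $x$ acts $U^0$-linearly on the right.

It follows that the class of $x$ modulo $\cN$ is determined by the vectors $xym_0$,
where $y$ runs over the basis monomials of $U^-$ of height at most $C_1n$. There
are $O(n^N)$ such monomials. By \eqref{smash}, each $xym_0$ lies in
$U_{C_2n}m_{w_0\mu}$, and this space has dimension $O(n^{N+r})$.
\end{proof}

\begin{prop}\label{kernel}
If $h\in Z\otimes Z$ vanishes on $Y_\gamma$ for every weight $\gamma\notin W\mu$ of
$V(\mu)$, then $h\cN_\mu=0$.
\end{prop}

\begin{proof}
The subspace $\cN_\mu$ is stable under $Z\otimes Z$. Suppose that
$0\ne x\in h\cN_\mu$. By Lemma \ref{kostant}, $x$ is killed by the prime ideal
$\mathfrak p$ of $Y_\mu$. The domain $(Z\otimes Z)/\mathfrak p$ is finite over
$1\otimes Z$, and $V(\mu)\otimes U$ is torsion free over $1\otimes Z$. So the
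annihilator of $x$ is exactly $\mathfrak p$.

Let $K=\Frac U^0$, and let $\psi_\gamma:Z\to K$ give the action of $Z$ on
$\bM(\gamma)_K=\bM(\gamma)\otimes_{U^0}K$. By (F5), the maps $\psi_\gamma$ are
injective and pairwise distinct. Regard $K$ as a $Z$-algebra through $\psi_0$. By
flatness, the annihilator of $x\otimes1\in V(\mu)\otimes U\otimes_ZK$ in
$Z\otimes K$ is generated by $\mathfrak p$. Since $Y_{w_0\mu}=Y_\mu$, this
annihilator lies in the kernel of $\psi_{w_0\mu}\otimes1:Z\otimes K\to K$.

On the other hand, $x=\sum a_j\otimes u_j$ defines a map
$$\bM(0)_K\to V(\mu)\otimes\bM(0)_K,\qquad m\mapsto\sum a_j\otimes u_jm.$$
As $x\in\cN$, its image lies in the kernel of $\pi_\mu$. That kernel is filtered by
modules $\bM(\gamma)_K$ with $\gamma\ne w_0\mu$. So it is killed by some
$g\in Z\otimes K$ with $(\psi_{w_0\mu}\otimes1)(g)\ne0$, and $g(x\otimes1)$ defines the
zero map. By Proposition \ref{simple}, $U\otimes_ZK$ acts faithfully on $\bM(0)_K$.
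Hence $g(x\otimes1)=0$, contrary to the previous paragraph.
\end{proof}

A left ideal $I$ of $U$ gives a $\cB$-submodule $\cD I=(A^+\otimes I+\cN)/\cN$ of
$\cD$. We can now prove our substitute for Bernstein's inequality.

\begin{thm}\label{gap}
If $I\subsetneq I'$ are left ideals of $U$, then $\GKdim\cD I'/\cD I\ge N+r$.
\end{thm}

\begin{proof}
Enlarging $I$ replaces $\cD I'/\cD I$ by a quotient, so we may assume that $M=I'/I$
is simple. As $M$ has countable dimension over $\C$, it has a central character
$t$, which we take to be dominant. Choose $m\in I'\setminus I$.

Let $\mu$ be regular and dominant. The natural surjection
$V(\mu)\otimes I'\to M_\mu$ is $Z\otimes Z$-linear, and $Z\otimes Z$ acts on $M_\mu$ by
evaluation at $y=(tq^{2\mu},t)$. By Lemma \ref{dominant}(ii) and Proposition
\ref{kernel}, $\cN_\mu$ is killed by an element $h$ with $h(y)\ne0$. Hence
$\cN_\mu\cap(V(\mu)\otimes I')$ maps to zero in $M_\mu$. So does $V(\mu)\otimes I$. We
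obtain a surjection of $U$-modules
$$(\cD I'/\cD I)_\mu\longrightarrow M_\mu .$$

By \eqref{smash}, $M_\mu$ is generated over $U$ by the image of $V(\mu)\otimes m$.
By Proposition \ref{nonzero}, some $a_\mu\otimes m$ has nonzero image. Let $\bar m$
be the class of $m$ in $\cD I'/\cD I$. Proposition \ref{bernstein} gives
$$\dim U_{Cn}a_\mu\bar m\ge R_n(tq^{2\mu})^{1/2}.$$
Now let $\mu$ run over the weights provided by Theorem \ref{rank}. The spaces
$U_{Cn}a_\mu\bar m$ lie in distinct graded components. They are all contained in
the span of the vectors $w\bar m$, where $w$ is a word of length $O(n)$ in the
generators of $\cB$. This span therefore has dimension at least $cn^r\cdot n^N$.
\end{proof}

\section{Computation of the Krull Dimension}

\subsection{The one-parameter case}

\begin{thm}\label{main}
Let $q\in\C^*$ be not a root of unity, and let $\bQ\subset\bL\subset\bP$ be any
lattice. Then $\Kdim U_{q,\bL}(\g)=N+r$.
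\end{thm}

\begin{proof}
Proposition \ref{lower} gives the lower bound. Since $U$ is a free right
$U_{q,\bL}(\g)$-module, it suffices by (K1) to prove the upper bound for $U$.

We show by induction on $j\ge-1$ that, for left ideals $I\subset I'$,
$$\GKdim\cD I'/\cD I\le N+r+j\quad\Longrightarrow\quad\Kdim I'/I\le j.$$
For $j=-1$ this is Theorem \ref{gap}. Let $j\ge0$, and let
$I'=I_0\supset I_1\supset\cdots\supset I$ be a chain of left ideals. By Lemma
\ref{partitive}, $\GKdim\cD I_l/\cD I_{l+1}\le N+r+j-1$ for almost all $l$. By
induction, $\Kdim I_l/I_{l+1}\le j-1$ for these $l$. This proves the implication.
By Proposition \ref{upper}, it applies to $I=0$, $I'=U$ and $j=N+r$.
\end{proof}

\subsection{The multi-parameter case}
We recall the construction of \cite[2.1, 3.2, 3.4]{HLT}. The Drinfeld double
$D_q(\g)$ is generated by $e_i,f_i$ and $s_\lambda,t_\lambda$ ($\lambda\in\bL$). It
has a basis of elements $xs_\lambda t_\mu y$, where $x$ and $y$ run over bases of
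$U^+$ and $U^-$. It is graded by $\bL\times\bL$, with
$$\deg s_\lambda=(-\lambda,\lambda),\quad\deg t_\lambda=(\lambda,-\lambda),\quad
\deg e_i=(-\alpha_i,0),\quad\deg f_i=(0,\alpha_i).$$
Sending $s_\lambda$ and $t_\lambda$ to $k_\lambda$ defines a homomorphism
$a\mapsto\bar a$ onto $U_{q,\bL}(\g)$. If $a$ has degree $(\lambda,\mu)$, then $\bar a$
has weight $-\lambda-\mu$. For an antisymmetric bicharacter $p$ on $\bL$, the
algebra $D_{q,p}(\g)$ is the same space with the product
$$a\cdot a'=p(\lambda,\lambda')p(\mu,\mu')^{-1}aa'\qquad
\big(\deg a=(\lambda,\mu),\ \deg a'=(\lambda',\mu')\big).$$

\begin{thm}\label{double}
If $q$ is not a root of unity, then $\Kdim D_{q,p}(\g)=N+2r$ for every $p$.
\end{thm}

\begin{proof}
Let $E=U_{q,\bL}(\g)\rtimes\bL$, where the generator $g_\nu$, $\nu\in\bL$, satisfies
$g_\nu u=p(\nu,\eta)ug_\nu$ for $u$ of weight $\eta$. This algebra is obtained from
$U_{q,\bL}(\g)$ by $r$ skew Laurent extensions, so $\Kdim E\le N+2r$ by Theorem
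\ref{main} and (K2). Proposition \ref{lower} gives the opposite inequality.

For $a$ of degree $(\lambda,\mu)$ put $\Psi(a)=p(\lambda,\mu)\,\bar a\,g_{\mu-\lambda}$.
The identity
$$p(\lambda,\mu)p(\lambda',\mu')\,p(\mu-\lambda,-\lambda'-\mu')
=p(\lambda,\lambda')p(\mu,\mu')^{-1}\,p(\lambda+\lambda',\mu+\mu')$$
shows that $\Psi:D_{q,p}(\g)\to E$ is a homomorphism. If $x\in U^+$ and $y\in U^-$
have weights $\eta_+$ and $-\eta_-$, then $\Psi(xs_\lambda t_\mu y)$ is a nonzero
multiple of
$$x\,k_{\lambda+\mu}\,y\,g_{2\lambda-2\mu+\eta_++\eta_-}.$$
The map $(\lambda,\mu)\mapsto(\lambda+\mu,2\lambda-2\mu)$ embeds $\bL\times\bL$ in
itself with finite index. Hence $\Psi$ is injective, and $E$ is free over its image
with a finite basis of elements $k_\kappa g_\nu$. These elements normalize the
image, so (K1) completes the proof.
\end{proof}

\begin{rem}
Twisting by a bicharacter does not preserve Krull dimension in general. A generic
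twist of a Laurent polynomial ring in any positive number of variables has Krull
dimension $1$ \cite{MP}.
\end{rem}

\subsection{Enveloping algebras of Lie algebras}
Levasseur's theorem \cite{Le} states that, if $\mathfrak s$ is a complex
semi-simple Lie algebra, then $\Kdim U(\mathfrak s)$ is the dimension
$b(\mathfrak s)$ of a Borel subalgebra. We first extend it to allow a Weyl algebra
$A_m$ as a tensor factor.

\begin{lem}\label{weyl}
$\Kdim\big(A_m\otimes U(\mathfrak s)\big)\le m+b(\mathfrak s)$.
\end{lem}

\begin{proof}
Let $R$ be the tensor product of a Weyl algebra and an enveloping algebra, and
write $A_1=\C\langle x,\partial\rangle$. A module which is both $x$-torsion and
$(x-1)$-torsion is zero. So the lattice of left ideals of $A_1\otimes R$ embeds in
the product of the corresponding lattices for the localizations at $x$ and at
$x-1$. These two localizations are isomorphic, whence
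$$\Kdim(A_1\otimes R)\le\Kdim\big(A_1[x^{-1}]\otimes R\big).$$
Let $z$ be the Casimir element of $U(\mathfrak{sl}_2)$. The localization of
$U(\mathfrak{sl}_2)/(z)$ at the powers of $e$ is isomorphic to $A_1[x^{-1}]$, through
$e\mapsto x$ and $h\mapsto2x\partial$. By (K2) and (K3),
$$\Kdim(A_1\otimes R)\le\Kdim\big(U(\mathfrak{sl}_2)\otimes R\big)-1.$$
Applying this $m$ times and then Levasseur's theorem, we get
\[
\Kdim\big(A_m\otimes U(\mathfrak s)\big)\le
\Kdim U(\mathfrak{sl}_2^{\oplus m}\oplus\mathfrak s)-m=m+b(\mathfrak s).\qedhere
\]
\end{proof}

\begin{thm}\label{classical}
Let $\mathfrak a$ be a finite dimensional complex Lie algebra with radical
$\mathfrak r$ and Levi subalgebra $\mathfrak s$. Then
$$\Kdim U(\mathfrak a)=\dim\mathfrak r+b(\mathfrak s),$$
which is the largest dimension of a solvable subalgebra of $\mathfrak a$.
\end{thm}

\begin{proof}
The solvable subalgebras of largest dimension are the
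$\mathfrak b\ltimes\mathfrak r$, with $\mathfrak b$ a Borel subalgebra of
$\mathfrak s$. The algebra $U(\mathfrak a)$ is free over
$U(\mathfrak b\ltimes\mathfrak r)$, whose Krull dimension is
$\dim(\mathfrak b\ltimes\mathfrak r)$ by \cite{RG}. So (K1) gives the lower bound.

For the upper bound, filter $U(\mathfrak a)$ by giving $\mathfrak s$ degree $0$ and
$\mathfrak r$ degree $1$. The associated graded algebra is
$S(\mathfrak r)\#U(\mathfrak s)$. Put $m=\dim\mathfrak r$, and identify $A_m$ with the
algebra of polynomial differential operators on $\mathfrak r^*$. Then
$A_m\#U(\mathfrak s)$ is a free right $S(\mathfrak r)\#U(\mathfrak s)$-module, with
basis the monomials in the partial derivatives. The action of $\mathfrak s$ on
$A_m$ is by commutators with linear vector fields, given by a Lie homomorphism
$\theta:\mathfrak s\to A_m$. The elements $x-\theta(x)$, $x\in\mathfrak s$, commute
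with $A_m$ and satisfy the relations of $\mathfrak s$. They therefore yield an
isomorphism $A_m\#U(\mathfrak s)\cong A_m\otimes U(\mathfrak s)$. By (K2), (K1) and
Lemma \ref{weyl},
\[
\Kdim U(\mathfrak a)\le\Kdim\big(S(\mathfrak r)\#U(\mathfrak s)\big)
\le\Kdim\big(A_m\otimes U(\mathfrak s)\big)\le m+b(\mathfrak s).\qedhere
\]
\end{proof}

\end{document}
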